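\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\cA}{{\cal A}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cM}{{\cal M}}
\newcommand{\del}{\partial}
\newcommand{\tr}{{\rm tr}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\arcsinh}{\operatorname{arcsinh}}

\begin{document}

\begin{center}
{\large\bf Trombone Gaugings and the Instability of de Sitter Vacua}

\vspace{12pt}
Claude. Autonomous unpublished manuscript

\vspace{20pt}
\underline{ABSTRACT}
\end{center}

We study the vacua of supergravities in which the scaling symmetry of the
equations of motion is gauged, the first example being the massive IIA theory
that comes from a generalised reduction of $D=11$ supergravity. We show that
every de Sitter vacuum of every such theory in $D\ge4$ is unstable, whatever
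the gauge group and the amount of supersymmetry. The spectrum always contains
a vector of squared mass $-2(D-1)H^2$, which grows as $e^{Ht}$ at every
wavelength, and the instability persists in the non-linear equations. This
answers, for de Sitter vacua, a question of Le Diffon, Samtleben and
Trigiante. We also obtain a sharp upper bound on the cosmological constant. In
ten dimensions we give exact solutions, with initial data arbitrarily close to
the vacuum or to any of its warped de Sitter compactifications, in which the
expansion ends after a finite time.

\section{Introduction}

The field equations of an ungauged supergravity are preserved when the metric
is multiplied by a constant $\lambda^2$ and each $p$-form potential by
$\lambda^p$. The action acquires an overall factor, but this ``trombone''
symmetry \cite{trombone} is still enough for a generalised reduction on a
circle with coordinate $z$. One sets $\lambda=e^{mz}$, finds that $z$ drops
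out of the field equations, and is left with a massive theory that has no
Lagrangian. Lavrinenko, L\"u and Pope \cite{llp} carried this out for $D=11$
supergravity. They obtained a massive IIA theory, reached by another route in
\cite{hlw}, and showed that it has a ten-dimensional de Sitter vacuum.

This theory is now known to be one of a large family. Its characteristic
feature is that the scaling symmetry has become local. Similar theories were
found in nine and six dimensions \cite{bdglr,kl}, and a general framework was
set up in \cite{ls}, in which the usual embedding tensor is supplemented by a
vector $\theta_M$ that selects the gauge field of the scaling symmetry. The
general field equations have been worked out for maximal supergravity in $D=4$
\cite{lst} and $D=5$ \cite{varela}, and for half-maximal supergravity in $D=4$
\cite{liatsos}. Since $\theta_M$ contributes positively to the cosmological
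constant, it was suggested in \cite{ls} that these gaugings might supply stable
de Sitter vacua, which are otherwise rare in extended supergravity.

So far their stability has been examined in examples. Chamblin and Lambert
\cite{cl} noticed that the vector of the ten-dimensional theory has a
tachyonic mass, while suggesting that this might be harmless in the absence of
an action (see also \cite{cl2}). Le Diffon, Samtleben and Trigiante \cite{lst}
found negative squared masses in a family of four-dimensional de Sitter vacua.
They asked whether such an instability is a generic feature of local scaling
symmetry, or whether more complicated gaugings have stable vacua. General mass
matrices are now available \cite{lst,liatsos,varela,pv2}, and supersymmetric
anti-de Sitter vacua have been found \cite{varela,pv}. To our knowledge, the de
Sitter case has remained open.

In this paper we shall settle it, for all gaugings with $\theta_M\ne0$ and all
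$D\ge4$. Supersymmetry will not be needed. We use only the two-derivative form
of the bosonic equations, their gauge covariance, and their mutual
consistency. We shall show that at any vacuum, with cosmological constant
$\Lambda$, the vector $\theta_M$ is a left eigenvector of the vector mass
matrix, with eigenvalue
\begin{equation}
m_0^2=-\frac{4\Lambda}{D-2}\ .\label{m0}
\end{equation}
In de Sitter spacetime this is $-2(D-1)H^2$, where $H$ is the Hubble constant.
It gives rise to gauge-invariant perturbations that grow as $e^{Ht}$, and to
solutions of the full equations that start arbitrarily close to the vacuum and
move away from it. The same eigenvalue equation bounds $\Lambda$ from above.
In maximal supergravity the bound is $H\le\frac{D-2}{D-1}|\theta|$, and the
vacuum of \cite{llp} attains it.

The main tool is the contracted Bianchi identity of a Weyl connection, which is
familiar in Einstein--Weyl geometry; see, for example, \cite{ps}. The mass
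(\ref{m0}) is the one at which Killing vectors solve the Proca equation, and
free fields with this property were studied in \cite{bhjr}. For the
ten-dimensional theory its value can be read off from \cite{llp}. What is new
here is that it is universal, together with the consequences just described.

We begin in section 2 with the ten-dimensional example, and then describe the
general class of theories and derive two relations among their couplings. In
section 3 we obtain the mass (\ref{m0}), the growing modes and the bound on
$\Lambda$. The non-linear instability is proved in section 4. In section 5 we
return to the reduction from $D=11$, where the instability can be followed
exactly. An appendix checks the relations of section 2 against the published
equations of maximal supergravity.

\section{Theories with a local scaling symmetry}

\subsection{The massive IIA theory}

The reduction ansatz of \cite{llp} is
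\begin{equation}
d\hat s^2=e^{2mz}\Big(e^{\frac16\varphi}\,ds^2
+e^{-\frac43\varphi}\,(dz+\cA)^2\Big)\ ,\qquad
\hat A_3=e^{3mz}\,(A_3+A_2\wedge dz)\ .\label{ansatz}
\end{equation}
Local shifts of $z$ act on the ten-dimensional fields as $\delta\cA=d\lambda$,
$\delta\varphi=-\frac32m\lambda$ and
$\delta g_{\mu\nu}=\frac94m\lambda\,g_{\mu\nu}$. Thus $W=\frac98m\cA$ is a Weyl
vector, meaning that $\delta W=d\sigma$ when
$\delta g_{\mu\nu}=2\sigma g_{\mu\nu}$.

Given a Weyl vector in $D$ dimensions, the Einstein tensor has the symmetric,
gauge-invariant extension \cite{ls}
\begin{equation}
\widehat G_{\mu\nu}=G_{\mu\nu}+(D-2)\Big(\nabla_{(\mu}W_{\nu)}
-g_{\mu\nu}\nabla^\rho W_\rho+W_\mu W_\nu
+\tfrac12(D-3)\,g_{\mu\nu}W^\rho W_\rho\Big)\ .\label{Ghat}
\end{equation}
Our signature is mostly plus, and $\cD_\mu$ will denote the derivative that is
covariant under all the local symmetries. The tensor (\ref{Ghat}) is not
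conserved. Instead, with $W_{\mu\nu}=2\del_{[\mu}W_{\nu]}$, it satisfies
\begin{equation}
\cD^\mu\widehat G_{\mu\nu}=\tfrac12(D-2)\,\cD^\mu W_{\mu\nu}\ .\label{bianchi}
\end{equation}
Both sides are covariant, so it is enough to check this at one point, in a
gauge where $W_\mu$ vanishes at that point. There the quadratic terms in
(\ref{Ghat}) do not contribute, and the result follows from
$\nabla^\mu\nabla_{(\mu}W_{\nu)}-\nabla_\nu\nabla^\mu W_\mu
=\frac12\nabla^\mu W_{\mu\nu}+R_{\nu}{}^{\mu}W_\mu$.

If we define $P=d\varphi+\frac32m\cA$ and $\cF=d\cA$, and set $A_2=A_3=0$, the
equations of \cite{llp} become
\begin{align}
&\widehat G_{\mu\nu}+36m^2e^{\frac32\varphi}g_{\mu\nu}
=\tfrac12\big(P_\mu P_\nu-\tfrac12g_{\mu\nu}P^2\big)
+\tfrac12e^{-\frac32\varphi}\big(\cF_{\mu\rho}\cF_\nu{}^\rho
-\tfrac14g_{\mu\nu}\cF^2\big)\ ,\nonumber\\
&\cD^\mu P_\mu=-\tfrac38e^{-\frac32\varphi}\cF^2\ ,\qquad
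\cD^\mu\big(e^{-\frac32\varphi}\cF_{\mu\nu}\big)=-12m\,P_\nu\ .\label{iia}
\end{align}
The vacuum $\varphi=0$, $\cA=0$ is de Sitter spacetime with $H=m$. In the gauge
$\varphi=0$ the last equation linearises to
$\nabla^\mu\cF_{\mu\nu}=-18m^2\cA_\nu$, in agreement with (\ref{m0}).

\subsection{General gaugings}

Let us now consider any dimension $D\ge4$. Besides the metric, we allow scalars
$\phi^i$ with a positive target metric $\gamma_{ij}$, and vectors $A^M$ with
field strengths $F^M$ and a positive kinetic matrix $\cM_{MN}(\phi)$. There may
also be ``higher'' field strengths of degree $3\le p\le D/2$, those of still
higher degree having been dualised. In $D=4$ the index $M$ runs over both
electric and magnetic vectors, with the usual condition
$F^M=\Omega^{MN}\cM_{NP}\,{*F^P}$. In $D=5$ the $F^M$ include any two-forms
that obey first-order equations.

The gauge group acts by
\begin{equation}
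\delta\phi^i=\lambda^M k_M^i(\phi)\ ,\qquad
\delta g_{\mu\nu}=2\,\theta_M\lambda^M g_{\mu\nu}\ ,
\end{equation}
and linearly on the field strengths. We assume throughout that the constant
$\theta_M$ is not zero. We write
\begin{equation}
W=\theta_MA^M\ ,\qquad P^i=d\phi^i-k^i_MA^M\ ,\qquad
\theta^M=\cM^{MN}\theta_N\ ,\qquad |\theta|^2=\theta^M\theta_M\ .
\end{equation}
If $X_M$ are the generators, the curvature of the connection $A^MX_M$ is
$F^MX_M$. We call this the structure equation. It implies that
$dW=\theta_MF^M$ and $\cD P^i=-k^i_MF^M$.

The Einstein, scalar and vector equations are taken to be
\begin{align}
\cE_{\mu\nu}&\equiv\widehat G_{\mu\nu}+\Lambda(\phi)\,g_{\mu\nu}
-T_{\mu\nu}=0\ ,\label{eeq}\\
\cE_i&\equiv\gamma_{ij}\,\cD^\mu P^j_\mu-S_i(\phi)+\cdots=0\ ,\label{seq}\\
\cE_{M\nu}&\equiv\cD^\mu\big(\cM_{MN}F^N_{\mu\nu}\big)-K_{Mi}(\phi)\,P^i_\nu
+\cdots=0\ ,\label{veq}
\end{align}
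where the dots are terms bilinear in field strengths of degree two or more. The
energy-momentum tensor is
\begin{equation}
T_{\mu\nu}=\tfrac12\gamma_{ij}\big(P^i_\mu P^j_\nu
-\tfrac12g_{\mu\nu}P^i_\rho P^{j\rho}\big)
+\tfrac12\eta\,\cM_{MN}\big(F^M_{\mu\rho}F^N_\nu{}^\rho
-\tfrac14g_{\mu\nu}F^M_{\rho\sigma}F^{N\rho\sigma}\big)\ ,
\end{equation}
plus the analogous terms for the higher field strengths. Here $\eta=1$, except
that $\eta=\frac12$ in $D=4$ because of the doubling. This is the form that the
bosonic equations take in a trombone gauging of supergravity. We shall not
assume any formulae for the functions $\Lambda$, $S_i$ and $K_{Mi}$.

Each term in (\ref{eeq}) is gauge invariant. Thus the $k_M$ are Killing
vectors of $\gamma_{ij}$, while $\Lambda$ has Weyl weight $-2$ and the
quadratic form $\cM_{MN}F^MF^N$ has weight $+2$. Since $\theta_MF^M$ is
invariant, it follows that
\begin{equation}
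k_M^i\,\del_i\Lambda=-2\theta_M\,\Lambda\ ,\qquad
k_M^i\,\del_i|\theta|^2=-2\theta_M\,|\theta|^2\ .\label{weights}
\end{equation}

The remaining equations are the structure equation, the Bianchi identity for
$F^M$ (which in $D=4$ is the same as (\ref{veq})), and the Bianchi identities
and equations of motion of the higher field strengths. Each of these equates
the covariant exterior derivative of a form to terms that are linear and
bilinear in the field strengths. Written as forms, they have degrees between
$2$ and $D-2$. We denote those of degree $D-2$ by $\cC^I=0$. They are the
structure equation if $D=4$, the Bianchi identity for $F^M$ if $D=5$, and the
equations for $3$-form field strengths if $D\ge6$. By Lorentz covariance their
linear terms are
\begin{equation}
\cC^I=d\Sigma^I+Y^I{}_M\,{*F^M}\ ,\label{ceq}
\end{equation}
for some $(D-3)$-forms $\Sigma^I$ and coefficients $Y^I{}_M$.

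Our one further assumption is that the gauging is {\it consistent}, in the
sense that the field equations do not generate new ones. Precisely, the
covariant divergences of $\cE_{\mu\nu}$ and $\cE_{M\nu}$, and the covariant
exterior derivatives of the remaining equations, must be linear combinations of
the equations themselves, with coefficients that are smooth functions of the
scalars and field strengths.\footnote{If the structure equation is not imposed
from the outset, the divergence of $dW-\theta_MF^M$ also enters, through
(\ref{bianchi}). It will vanish identically in the one place where this
matters.} In a Lagrangian theory these are the Noether identities, and in a
generalised reduction they descend from those of the higher-dimensional theory.
In general they are part of what is meant by a gauging, since without them
there would be constraints beyond the stated equations.

\subsection{Consequences of the Bianchi identity}

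Let us take the divergence of (\ref{eeq}) and use the other equations. We set
the higher field strengths to zero at the point in question, and write $\simeq$
for equality up to terms quadratic in $F^M$. From (\ref{bianchi}),
$dW=\theta_MF^M$ and (\ref{veq}), we have
\begin{equation}
\cD^\mu\widehat G_{\mu\nu}\simeq\tfrac12(D-2)\,\theta^M\Big(K_{Mi}\,P^i_\nu
-\del_i\cM_{MN}\,P^{i\mu}F^N_{\mu\nu}\Big)\ .
\end{equation}
From (\ref{seq}), (\ref{veq}) and $\cD P^i=-k^i_MF^M$, we have
\begin{equation}
\cD^\mu T_{\mu\nu}\simeq\tfrac12S_i\,P^i_\nu
-\tfrac12\big(\gamma_{ij}k^j_N+K_{Ni}\big)\,P^{i\mu}F^N_{\mu\nu}\ .
\end{equation}
(In $D=4$ the Bianchi identity for $F^M$ contributes as much as (\ref{veq})
does, which compensates for $\eta=\frac12$.) Since
$\cD_\nu\Lambda=\del_i\Lambda\,P^i_\nu$, we find that
\begin{align}
2\,\cD^\mu\cE_{\mu\nu}\simeq{}&\Big(2\del_i\Lambda+(D-2)\,\theta^MK_{Mi}
-S_i\Big)P^i_\nu\nonumber\\
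&+\Big(K_{Ni}+\gamma_{ij}k^j_N-(D-2)\,\theta^M\del_i\cM_{MN}\Big)
P^{i\mu}F^N_{\mu\nu}\ .
\end{align}

The field equations can be satisfied at a point for arbitrary values of
$\phi^i$, $P^i_0$ and the electric fields $F^M_{0a}$, because each equation has
its own derivative term. Consistency therefore requires both brackets to
vanish, and so
\begin{align}
K_{Mi}&=-\gamma_{ij}k^j_M+(D-2)\,\theta^N\del_i\cM_{NM}\ ,\label{Krel}\\
S_i&=2\,\del_i\Lambda+(D-2)\,\theta^MK_{Mi}\ .\label{Srel}
\end{align}
If $\theta_M$ were zero, these would be the usual current and potential force
of a Lagrangian theory.

In the ten-dimensional example we have $\theta=\frac98m$, $k=-\frac32m$,
$\cM=e^{-\frac32\varphi}$ and $\Lambda=36m^2e^{\frac32\varphi}$. Then
(\ref{Krel}) gives $K=\frac32m-\frac{27}2m=-12m$, and (\ref{Srel}) gives $S=0$,
exactly as in (\ref{iia}). In the appendix we verify both relations for the
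most general gauging of maximal supergravity in $D=5$.

\section{Properties of the vacua}

\subsection{A universal vector mass}

By a vacuum we mean a maximally symmetric solution with $\phi^i=\phi_0^i$
constant, and with $A^M$ and all the field strengths equal to zero. The field
equations then reduce to
\begin{equation}
S_i(\phi_0)=0\ ,\qquad R_{\mu\nu}=\frac{2\Lambda}{D-2}\,g_{\mu\nu}\ .
\end{equation}
In this section all functions of the scalars are evaluated at $\phi_0$. The
linearisation of (\ref{veq}) is
\begin{equation}
\nabla^\mu F^M_{\mu\nu}=\Pi^M{}_N\,A^N_\nu+\cM^{MN}K_{Ni}\,\del_\nu\phi^i\ ,
\qquad \Pi^M{}_N=-\cM^{MP}K_{Pi}\,k^i_N\ ,\label{linvec}
\end{equation}
so $\Pi$ is the matrix of squared masses. Setting $S_i=0$ in (\ref{Srel}) and
using (\ref{weights}), we obtain
\begin{equation}
\theta_M\,\Pi^M{}_N=\frac{2}{D-2}\,k^i_N\,\del_i\Lambda
=-\frac{4\Lambda}{D-2}\,\theta_N\ .\label{eigen}
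\end{equation}
Thus {\it the value $m_0^2$ in (\ref{m0}) is an eigenvalue of the vector mass
matrix at every vacuum}.

When $\Lambda\ne0$ we can identify the corresponding field. It is the
gauge-invariant vector $\widetilde W=W+\frac12d\log|\Lambda|$. Contracting
(\ref{linvec}) with $\theta_M$, we see that it obeys
$\nabla^\mu W_{\mu\nu}=m_0^2\,\widetilde W_\nu$, with no mixing from any other
field.

In anti-de Sitter spacetime of radius $\ell$ we have $m_0^2\ell^2=2(D-1)$. The
standard relation $m^2\ell^2=(E_0-1)(E_0-D+2)$ then shows that every such
vacuum, supersymmetric or not, has a vector of dimension $E_0=D$. In de Sitter
spacetime $\Lambda=\frac12(D-1)(D-2)H^2$, and so
\begin{equation}
m_0^2=-2(D-1)H^2\ .
\end{equation}
A negative squared mass does not by itself imply growth, since the expansion
dilutes a vector field unless $m^2<-(D-2)H^2$. The value $m_0^2$ lies beyond
this threshold in every dimension. We must still check that the corresponding
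modes solve all the other equations.

\subsection{Growing modes}

We first record the linearised consistency conditions. Differentiating the
linearised equations, we find
\begin{equation}
\nabla^\mu\cE_{\mu\nu}=\tfrac12(D-2)\,\theta^M\cE_{M\nu}\ ,\qquad
\nabla^\mu\cE_{M\mu}=-K_{Mi}\gamma^{ij}\cE_j\ ,\qquad
d\cC^I=\pm Y^I{}_M\cM^{MN}{*\cE_N}\ ,\label{linid}
\end{equation}
where the sign depends on conventions for the Hodge dual. In each case there is
a leftover term, proportional to $P^i$ or $\delta\phi^i$, whose coefficient
must vanish by the argument of section 2.3. For the last identity this gives
\begin{equation}
Y^I{}_M\,\cM^{MN}K_{Ni}=0\ .\label{YK}
\end{equation}

Now let the vacuum be de Sitter spacetime. By (\ref{eigen}) there is a real
non-zero vector $u^M$ such that $\Pi u=m_0^2\,u$. Since $m_0^2\ne0$, the form
of $\Pi$ shows that $k^i_Mu^M\ne0$, and that $u$ lies in the image of
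$\cM^{-1}K$. Hence $Y^I{}_Mu^M=0$ by (\ref{YK}). Let $\omega$ be a solution of
\begin{equation}
\nabla^\mu(d\omega)_{\mu\nu}=-2(D-1)H^2\,\omega_\nu\ ,\label{proca}
\end{equation}
which implies $\nabla^\mu\omega_\mu=0$, and consider the perturbation
\begin{equation}
A^M=u^M\omega\ ,\qquad F^M=u^Md\omega\ ,\qquad \delta\phi^i=0\ ,
\end{equation}
with the higher field strengths equal to zero. In $D=4$ we add to $F^M$ the
term proportional to $*d\omega$ that duality requires; this has no divergence.
The vector and scalar equations are then satisfied. The equations (\ref{ceq})
reduce to $Y^I{}_Mu^M\,{*d\omega}=0$, which holds, and those of lower degree
hold identically.

This leaves the Einstein equation,
\begin{equation}
\delta\big(G_{\mu\nu}+\Lambda g_{\mu\nu}\big)
=-(D-2)\,\theta_Mu^M\,\nabla_{(\mu}\omega_{\nu)}\ ,\label{linein}
\end{equation}
whose right-hand side is conserved by virtue of (\ref{proca}). If $\omega$ is a
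Killing vector, which solves (\ref{proca}), no change in the metric is needed.
More generally, write the background as $ds^2=-dt^2+e^{2Ht}d\vec x^{\,2}$, and
take
\begin{equation}
\omega=f(t)\,e^{i\vec p\cdot\vec x}\,\vec e\cdot d\vec x\ ,\qquad
\delta g_{0a}=N(t)\,e^{i\vec p\cdot\vec x}\,e_a\ ,\qquad
\vec e\cdot\vec p=0\ ,\qquad \vec p\ne0\ .
\end{equation}
The $0a$ component of the left-hand side of (\ref{linein}) is
$\frac12p^2e^{-2Ht}\delta g_{0a}$, so we can solve this component for $N$. The
difference of the two sides is then a conserved tensor whose only components
are proportional to $p_{(a}e_{b)}\,e^{i\vec p\cdot\vec x}$, and such a tensor
must vanish.

Equation (\ref{proca}) becomes
\begin{equation}
\ddot f+(D-3)H\dot f+\big(p^2e^{-2Ht}-2(D-1)H^2\big)f=0\ .
\end{equation}
Its solutions are $e^{-\frac12(D-3)Ht}$ times Bessel functions of order
$\frac12(D+1)$ and argument $p\,e^{-Ht}/H$. At late times they behave as
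$e^{2Ht}$ and $e^{-(D-1)Ht}$. The field $P^i=-k^i_Mu^M\omega$ is non-zero, and
because it vanishes in the background it is unchanged by linearised gauge and
coordinate transformations. Its components in an orthonormal frame are
proportional to $e^{-Ht}f$. Thus {\it every de Sitter vacuum has
gauge-invariant perturbations that grow as $e^{Ht}$, for every wave vector and
each of the $D-2$ transverse polarisations}.

\subsection{A bound on the cosmological constant}

We can extract more from (\ref{eigen}) by contracting it with $\theta^N$. Let
$v^i=\theta^Mk^i_M$. From (\ref{weights}) we have
$v^i\del_i|\theta|^2=-2|\theta|^4$, and so (\ref{Krel}) gives
\begin{equation}
\theta_M\Pi^M{}_N\theta^N=|v|^2+(D-2)\,v^i\del_i|\theta|^2
=|v|^2-2(D-2)|\theta|^4\ .
\end{equation}
It follows that at any vacuum
\begin{equation}
\frac{4\Lambda}{D-2}=2(D-2)\,|\theta|^2-\frac{|v|^2}{|\theta|^2}\ .\label{lamid}
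\end{equation}
Let us define the dilaton coupling $\alpha$ of the Weyl vector, and the
associated parameter $\Delta$ of \cite{stainless}, by
\begin{equation}
\alpha^2=\gamma^{ij}\,\del_i\log|\theta|^2\;\del_j\log|\theta|^2
=\Delta-\frac{2(D-3)}{D-2}\ .
\end{equation}
The Schwarz inequality gives $\alpha\,|v|\ge2|\theta|^2$, and hence
\begin{equation}
\Lambda\le\tfrac12(D-2)\Big(D-2-\frac2{\alpha^2}\Big)|\theta|^2
=\frac{(D-2)^2\,(\Delta-2)}{2\alpha^2}\,|\theta|^2\ ,\label{bound}
\end{equation}
with equality if and only if $v^i$ is parallel to the gradient of $|\theta|^2$.

Thus {\it a de Sitter vacuum requires $\Delta>2$}. Note also that the rest of
the embedding tensor does not appear in (\ref{bound}), and that a positive
$\Lambda$ must tend to zero with $|\theta|$. Consequently no de Sitter vacuum of
a Lagrangian gauging, such as the stable ones of \cite{ftv}, is a limit of
vacua with $\theta_M\ne0$.

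In maximal supergravity we always have $\Delta\le4$. To see this, use the
Cremmer--Julia group to move $\phi_0$ to the origin of the scalar coset, and
its maximal compact subgroup to rotate the gradient of $|\theta|^2$ into the
dilatonic directions. Along these directions
$|\theta|^2=\sum_a\theta_a^2\,e^{-\vec c_a\cdot\vec\phi}$, where the $\vec c_a$
are the dilaton vectors of the $2$-forms, all of which satisfy
$\vec c_a^{\,2}=2(D-1)/(D-2)$ \cite{lpsol}. The gradient of $\log|\theta|^2$ is
a weighted average of the $-\vec c_a$, and so $\alpha^2\le2(D-1)/(D-2)$.
Therefore
\begin{equation}
H\le\frac{D-2}{D-1}\,|\theta|\ .\label{maxbound}
\end{equation}
This is sharp for each $4\le D\le10$. Reducing the ungauged theory in $D+1$
dimensions with the scaling symmetry alone, as in (\ref{ansatz}), gives a
vacuum with $H=m$ and $|\theta|=(D-1)m/(D-2)$.

\section{Non-linear instability}

A growing solution of the linearised equations need not come from a family of
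exact solutions, since the constraints can obstruct it at second order. We
shall avoid this difficulty by solving the evolution equations on an unstable
manifold, and then showing that the constraints hold there automatically.

Consider homogeneous fields that are invariant under the rotations of $D-2$
spatial coordinates $\vec y$:
\begin{equation}
ds^2=-dt^2+a(t)^2dx^2+b(t)^2d\vec y^{\,2}\ ,\qquad
A^M=u^M(t)\,e^1\ ,\qquad F^M=E^M(t)\,e^0\wedge e^1\ ,\label{cosmo}
\end{equation}
where $e^0=dt$, $e^1=a\,dx$ and $\phi^i=\phi^i(t)$. In $D=4$ we again add the
dual term to $F^M$. The symmetry forces the higher field strengths to vanish.
Let $h_1=\dot a/a$ and $h_2=\dot b/b$, and define
\begin{equation}
\xi=\big(h_1-H,\ h_2-H,\ \phi^i-\phi_0^i,\ \dot\phi^i,\ u^M,\ E^M\big)\ .
\end{equation}
All components below refer to the orthonormal frame.

We impose $E^M=\dot u^M+h_1u^M$, which solves the $01$ component of the
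structure equation, together with
\begin{equation}
\cE_{11}=\cE_{22}=0\ ,\qquad \cE_i=0\ ,\qquad \cE_{M1}=0\ .\label{evol}
\end{equation}
These can be solved for $\dot u^M$, $\dot h_1$, $\dot h_2$, $\ddot\phi^i$ and
$\dot E^M$. They form a smooth autonomous system $\dot\xi=\Psi(\xi)$, for which
the de Sitter vacuum is the fixed point $\xi=0$. By the symmetry, the only
equations that remain are
\begin{equation}
Q\equiv\big(\cE_{00},\ \cE_{01},\ \cE_{M0},\ \cC^I\big)=0\ ,
\end{equation}
where $\cC^I$ now stands for the component along the volume form of the
$\vec y$ space. The constraints $Q$ are smooth functions of $\xi$, and they
vanish at $\xi=0$.

In the linearisation of the system at $\xi=0$, the variables $u^M$ and $E^M$
obey the closed equations
\begin{equation}
\dot u=E-Hu\ ,\qquad \dot E=-(D-2)HE-\Pi u\ .
\end{equation}
If $\Pi u=-2(D-1)H^2u$, these are solved by $u\propto e^{Ht}$ and $E=2Hu$.
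Hence $H$ is an eigenvalue of $\Psi'(0)$.

We now use the unstable manifold theorem in the following standard form (see,
for example, chapter 13 of \cite{codlev}). Suppose that $\kappa>0$ is not the
real part of an eigenvalue of $\Psi'(0)$, and that $n$ eigenvalues have real
part greater than $\kappa$. Then there is an $n$-dimensional manifold of
initial values whose solutions exist for all $t\le0$ and satisfy
\begin{equation}
|\xi(t)|\le C\,e^{\kappa t}\ .\label{decay}
\end{equation}
We may take $\kappa<H$ as close to $H$ as we please, and then $n\ge1$. Let us
fix a non-zero solution of this kind.

To see that it satisfies the constraints, we use the consistency identities of
section 2.2. When (\ref{evol}) holds they become a linear system
$\dot Q=L(\xi)\,Q$, with $L$ smooth. (In $D=4$ the form $dW-\theta_MF^M$ is a
function of $t$ times $e^2\wedge e^3$, so its divergence does not contribute.)
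The matrix $L(0)$ can be read off from (\ref{linid}), which gives
\begin{align}
\dot\cE_{M0}&=-(D-1)H\,\cE_{M0}\ ,&
\dot\cE_{00}&=-(D-1)H\,\cE_{00}-\tfrac12(D-2)\,\theta^M\cE_{M0}\ ,\nonumber\\
\dot\cE_{01}&=-DH\,\cE_{01}\ ,&
\dot\cC^I&=-(D-2)H\,\cC^I\ .
\end{align}
Thus $L(0)$ is triangular, with negative diagonal entries. There is therefore a
positive-definite matrix $B$ such that $L(0)^TB+BL(0)=-1$, and by
(\ref{decay}) the quantity $Q^TBQ$ is non-increasing for all sufficiently
negative $t$. It is also non-negative, and it tends to zero as $t\to-\infty$.
Hence it vanishes at early times, and so $Q=0$ at all times. We have obtained a
solution of the complete field equations.

Finally, we must exclude the possibility that this solution is the vacuum in
another gauge. Suppose that $P^i$ and $F^M$ vanished for all $t$. Then $\phi^i$
and $a\,u^M$ would be constant. Since $\xi\to0$ and $a\to0$ as $t\to-\infty$,
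we would have $\phi^i=\phi^i_0$ and $u^M=0$. The Einstein equations would then
give
\begin{equation}
\frac{d}{dt}(h_1-h_2)=-\big(h_1+(D-2)h_2\big)(h_1-h_2)\ ,
\end{equation}
whose only solution that is bounded in the past is $h_1=h_2$. The constraint
$\cE_{00}=0$ would give $h_1=H$, and so $\xi$ would be zero, contrary to our
choice.

There is therefore a time $t_*$ at which $P^i$ or $F^M$ has some non-zero
magnitude. In units of $|\theta|$, this magnitude is gauge invariant. By
(\ref{decay}), the data at the earlier time $t_*-T$ differ from those of the
vacuum by at most a constant times $e^{-\kappa T}$. Thus {\it every de Sitter
vacuum is non-linearly unstable}. For every $\kappa<H$ there is a constant $C'$
such that, for all small $\delta$, some initial data within $\delta$ of the
vacuum reach a fixed, gauge-invariant distance from it in a time at most
$\kappa^{-1}\log(C'/\delta)$.

The data are homogeneous, so the spatial sections may be taken to be tori. In
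general relativity with a positive cosmological constant and ordinary matter,
perturbations of this kind decay \cite{wald}. Our argument does not determine
the eventual fate of the solution, nor the non-linear evolution of generic
inhomogeneous data. In the ten-dimensional theory, however, we can follow the
instability to its end.

\section{Twisted reductions from $D=11$}

The growing mode has a simple geometrical origin in the reduction
(\ref{ansatz}). The vector $\del/\del z$ is a homothety of the
eleven-dimensional fields, and it remains one if we add a Killing vector that
preserves them. Reducing along the new homothety gives a new ten-dimensional
solution. This is the analogue of the twist that produces Kaluza--Klein Melvin
solutions \cite{dggh}. Twists by a boost were used in \cite{gheer} to construct
supersymmetric solutions, and twisted homotheties of the vacuum Einstein
equations were studied in \cite{sr}. We shall use a small spacelike twist.

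Throughout this section we work in the gauge $\varphi=0$, $A_2=0$, which can
always be reached and which removes the local scaling freedom \cite{llp}.

\subsection{Warped de Sitter solutions}

Consider any solution of the ten-dimensional theory of the form
\begin{equation}
ds^2=L^2\Big(-dt^2+e^{2t}\,(dx^2+d\vec w^{\,2})\Big)+ds_Y^2\ ,\label{warped}
\end{equation}
where the bracket is a de Sitter metric of dimension $2\le p\le10$, the space
$Y$ is compact, and $L$ is a positive function on $Y$ with maximum $L_0$. We
allow $\cA$ to be any $1$-form on $Y$, and $A_3$ to be any $3$-form with the de
Sitter symmetry. This includes the vacuum of \cite{llp} and the products of de
Sitter spacetimes with spheres in \cite{cl}.

We lift the solution to $D=11$ and make the substitution $x\to x+\epsilon z$,
with $\epsilon>0$. Let $b=Le^t$, $\sigma=dx-\epsilon\cA$ and
$U=1+\epsilon^2b^2$. Then
\begin{equation}
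b^2(dx+\epsilon\,dz)^2+(dz+\cA)^2
=U\Big(dz+\cA+\frac{\epsilon b^2}{U}\,\sigma\Big)^2+\frac{b^2}{U}\,\sigma^2\ .
\label{square}
\end{equation}
In terms of $z'=z+\frac1{2m}\log U$, the eleven-dimensional metric again has
the form (\ref{ansatz}) with $\varphi=0$. The $3$-form becomes
$e^{3mz}(A_3+\epsilon\,dz\wedge i_{\del_x}A_3)$, which also has the required
form. We therefore have an exact ten-dimensional solution, with
\begin{align}
ds'^2&=\frac1U\Big(-L^2dt^2+b^2\,d\vec w^{\,2}+ds_Y^2\Big)
+\frac{b^2}{U^2}\,\sigma^2\ ,\nonumber\\
\cA'&=\cA+\frac{\epsilon b^2}{U}\,\sigma-\frac1{2m}\,d\log U\ .\label{twisted}
\end{align}

At $t=0$ this differs from the original solution by terms of order $\epsilon$,
uniformly and with all derivatives. At later times, the scale factor
$b/\sqrt U$ of the $\vec w$ directions tends to the finite value $1/\epsilon$.
The scale factor $b/U$ of the $x$ direction reaches a maximum when
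$\epsilon b=1$, and then collapses to zero. The proper time along any timelike
curve from $t=0$ to $t=\infty$ is at most
\begin{equation}
\int_0^\infty\frac{L_0\,dt}{\sqrt{1+\epsilon^2L_0^2\,e^{2t}}}
=L_0\arcsinh\frac1{\epsilon L_0}\ .
\end{equation}
Thus {\it every warped de Sitter compactification (\ref{warped}) is unstable,
whatever its fluxes}, and the perturbed expansion lasts only for a time of
order $L_0\log(1/\epsilon)$.

For the ten-dimensional vacuum itself, $L=1/m$ and $\cA=0$. Introducing the
proper time $\tau<0$ by $\epsilon b/\sqrt U=\sech m\tau$, and rescaling $x$ and
$\vec w$, we obtain
\begin{align}
ds'^2&=-d\tau^2+\sech^2 m\tau\,\big(d\vec w^{\,2}+\tanh^2 m\tau\,dx^2\big)\ ,
\nonumber\\
\cA'&=\sech^2 m\tau\,dx+\frac1m\,d\log|\tanh m\tau|\ .
\end{align}
This is an explicit example of the solutions of section 4. It approaches de
Sitter spacetime as $\tau\to-\infty$, and the invariant
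$\cF'^2=-8m^2\sech^2m\tau$ grows from zero to the scale set by $m$.

\subsection{A closed universe with a finite lifetime}

We can also perturb the whole of de Sitter spacetime. Let us write it as
\begin{equation}
m^2ds^2=-dt^2+\cosh^2t\,\big(\sigma^2+d\Sigma^2\big)\ ,
\end{equation}
where $\sigma^2+d\Sigma^2$ is the unit $9$-sphere, described as a circle bundle
over $CP^4$, and $\sigma$ is now the connection form of this bundle. We shift
the fibre coordinate by $\epsilon mz$. The calculation is the same as in
(\ref{square}), with $U=1+\epsilon^2\cosh^2t$. If we set $\zeta=\tanh t$,
$f=1-\zeta^2$ and $h=1+\epsilon^2-\zeta^2$, the result is
\begin{equation}
m^2ds'^2=-\frac{d\zeta^2}{f\,h}+\frac{f}{h^2}\,\sigma^2+\frac{d\Sigma^2}{h}\ ,
\qquad
m\cA'=\frac{\epsilon}{h}\,\sigma-\frac12\,d\log\frac hf\ .
\end{equation}
The data on the sphere $\zeta=0$ are smooth, and they differ from those of the
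vacuum by terms of order $\epsilon$. Nevertheless, every timelike curve between
$\zeta=-1$ and $\zeta=1$ has length at most
\begin{equation}
\frac1m\int_{-\infty}^\infty\frac{dt}{\sqrt{1+\epsilon^2\cosh^2t}}
\le\frac2m\arcsinh\frac2\epsilon\ .
\end{equation}

To see what happens at $\zeta=1$, we redefine the fibre coordinate so that
$\sigma=\tilde\sigma+\sqrt h\,d\zeta/f$. This gives
\begin{equation}
m^2ds'^2=\frac{f}{h^2}\,\tilde\sigma^2
+\frac{2\,\tilde\sigma\,d\zeta}{h^{3/2}}+\frac{d\Sigma^2}{h}\ ,\qquad
m\cA'=\frac{\epsilon}{h}\,\tilde\sigma-\frac{dh}{2h}
+\Big(\frac{\epsilon}{\sqrt h}-\zeta\Big)\frac{d\zeta}{f}\ .
\end{equation}
Both are analytic at $\zeta=1$, where $h=\epsilon^2$. The circle fibres are null
there, and beyond this surface they are closed timelike curves. Thus an
arbitrarily small perturbation replaces the future infinity of de Sitter
spacetime by a compact Cauchy horizon, of the Taub--NUT type, at a finite
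proper time.

All the solutions in this section have the same local geometry in $D=11$ as the
solutions that they perturb. They do not signal any instability of
eleven-dimensional Minkowski spacetime. What is unstable is the choice of the
homothety along which one reduces, and in ten dimensions this choice is a
propagating field.

\appendix
\section{Comparison with maximal supergravity}

In this appendix we compare (\ref{Krel}) and (\ref{Srel}) with field equations
that were derived from supersymmetry. The normalisations of $K_{Mi}$ and $S_i$
are fixed by the Lagrangian case $\theta_M=0$, so it is the $\theta$-dependent
terms that must be checked.

In $D=5$ and $D=4$ the scalars are parameterised by $\cM_{MN}$, and the current
$J=\cD\cM\,\cM^{-1}$ takes values in the Lie algebra of $E_{6(6)}$ or
$E_{7(7)}$. The scalar metric and the gauge action are
\begin{equation}
\gamma_{ij}P^iP^j=\frac1{2n}\,\tr J^2\ ,\qquad
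k^i_M\del_i\cM=\widehat\Theta_M\cM+\cM\,\widehat\Theta_M^T\ ,\qquad
\widehat\Theta_M=\Theta_M+\beta\,(t^\alpha)_M{}^N\theta_N\,t_\alpha\ ,
\end{equation}
where $\Theta_M$ is the ordinary embedding tensor, and adjoint indices are
raised with $\tr(t_\alpha t_\beta)$. The constants are $(n,\beta)=(6,\frac92)$
in $D=5$ \cite{varela}, and $(n,\beta)=(12,8)$ in $D=4$ \cite{lst}. We have
$\gamma_{ij}k^i_MP^j=\frac1n\tr(\widehat\Theta_MJ)$ and
$\theta^N\cD\cM_{NM}=J_M{}^N\theta_N$, and so (\ref{Krel}) becomes
\begin{equation}
K_{Mi}P^i=-\frac1n\Big(\tr(\Theta_MJ)
+\big(\beta-(D-2)n\big)\,J_M{}^N\theta_N\Big)\ .\label{Kmax}
\end{equation}
In $D=4$ the coefficient $\beta-(D-2)n$ is $-16$. This reproduces the
combination $\Theta^{M\alpha}-16(t^\alpha)^{MN}\theta_N$ that multiplies the
source in the equation for $F^M$ in \cite{lst}. In $D=5$ it is $-\frac{27}2$,
which reproduces the combination
$\Theta_{MN}{}^P-\frac{27}2\delta_M^P\theta_N$ in the vector equation of
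\cite{varela}.

For the five-dimensional theory, the cosmological term in \cite{varela} is
$2\Lambda=V_0+\frac{27}4|\theta|^2$, where $V_0$ is the potential built from
$\Theta_M$ alone. The force on the scalars is
$S_iP^i=\widetilde V_{MN}\,\cD\cM^{MN}$, with
\begin{equation}
\widetilde V_{MN}=\frac{\del V_0}{\del\cM^{MN}}
+\tfrac12\,\theta^Q\,\Theta_{Q(M}{}^R\,\cM_{N)R}\ .\label{Vt}
\end{equation}
On the other hand, using (\ref{Kmax}) and
$\cD|\theta|^2=-\theta^MJ_M{}^N\theta_N$, the right-hand side of (\ref{Srel})
gives
\begin{align}
2\,\cD\Lambda+3\,\theta^MK_{Mi}P^i
&=\del_iV_0\,P^i-\tfrac{27}4\,\theta^MJ_M{}^N\theta_N
-\tfrac12\,\theta^M\tr(\Theta_MJ)+\tfrac{27}4\,\theta^MJ_M{}^N\theta_N
\nonumber\\
&=\del_iV_0\,P^i-\tfrac12\,\theta^M\tr(\Theta_MJ)\ .
\end{align}
This equals $\widetilde V_{MN}\,\cD\cM^{MN}$. Both relations therefore hold for
every gauging of maximal supergravity in $D=5$, and for these theories
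(\ref{eigen}) and (\ref{maxbound}) follow directly from the published
equations.

\end{document}
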